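# Thermal axion production at hard momenta: the leading logarithms at next-to-next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate at which a hot QCD plasma produces axions with momenta of the order of the temperature is known up to corrections of relative order $g$, the QCD coupling. In this paper we go to relative order $g^2$. We show that this order is enhanced by three powers of $\ln(1/g)$, and we determine its cubic and quadratic logarithms in closed form, with their full dependence on the axion momentum and on the numbers of colours and flavours. One term comes from chromomagnetic fields and is cut off by the damping of a hard gluon. The other comes from nearly collinear parton pairs. We also find that non-perturbative magnetic physics, expected at this order, is suppressed by an inverse logarithm. The single logarithm and the constant remain undetermined.

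## 1 Introduction

The Peccei–Quinn solution of the strong CP problem predicts a light pseudoscalar, the axion, which couples to gluons [1]. This coupling fills the early universe with relativistic axions, and these add to the effective number of neutrinos $N_{\rm eff}$. Their distribution obeys

$$(\partial_t-Hk\,\partial_k)f_a(k)=\Gamma(k)\,[n_{\rm B}(k)-f_a(k)]\,,\tag{1.1}$$

so the microscopic input to any prediction is the rate $\Gamma(k)$.

For hard axions, $k\sim T$, the leading-order (LO) rate was obtained in [2, 3]. Bouzoud and Ghiglieri [4] estimated its uncertainty by comparing resummation schemes. They also proposed an Ansatz for the next-to-leading-order (NLO) term, built from Caron-Huot's $\mathcal O(g)$ correction to the momentum broadening coefficient $\hat q$ [5]. Bouzoud, Ghiglieri, Laine and Sakoda [6] then identified this Ansatz as the complete NLO correction, and computed the rate at soft momenta. Lattice [7, 8] and holographic [9] studies have started to address strong coupling.

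To our knowledge the next-to-next-to-leading order (NNLO) has not been computed, even at logarithmic accuracy. It is the first order sensitive to the magnetic scale $g^2T$, where perturbation theory is expected to fail [10]. It is also the order at which the gauge-dependent resummation examined in App. B of [4] diverges.

Here we determine the two highest logarithms at NNLO. The first is

$$\delta\Gamma=-\frac{(N_c^2-1)N_c^2\,g^8T^3}{3\cdot2^{13}\pi^7f_{\rm PQ}^2}\,\ln^3\frac1g+\dots\,,\tag{1.2}$$

and the full result is Eq. (5.2). It reduces the relative size of the unknown terms from $g^2\ln^3(1/g)$ to $g^2\ln(1/g)$, in units of $g^6T^3/f_{\rm PQ}^2$.

Several of our tools are borrowed. Euclidean correlators at imaginary momentum were introduced by Meyer [11] and applied to axions in [7]. The effective theory for non-static screening states is that of Brandt, Francis, Laine and Meyer [12]. The non-exponential damping of a hard parton is due to Blaizot and Iancu [13]. Pineda and Stahlhofen [14] found a cubic logarithm with the same origin as ours in the three-dimensional static potential, and that potential was related to $\hat q$ in [15]. Radiative double logarithms in $\hat q$ were found in [16], and their thermal modification in [17]. What is new here is the reduction of the NNLO axion logarithms to two calculable objects, and their evaluation.

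The paper is organized as follows. Sec. 2 sets up the effective description and identifies the terms with two or more logarithms. Secs. 3 and 4 compute them. Sec. 5 presents the rate and Sec. 6 our conclusions. Technical details and cross-checks are in the appendices.

## 2 Scale separation and the light-cone correlator

We consider the KSVZ model with $N_f$ massless quarks. The interaction is $\mathcal L\supset-aJ$, with $J=\alpha_3G^b_{\mu\nu}\tilde G_b^{\mu\nu}/(8\pi f_{\rm PQ})$ and $\alpha_3=g^2/4\pi$. The coupling is evaluated at a fixed multiple of $T$, and we expand in $g$ at fixed $k/T$. With $d_A=N_c^2-1$ and $T_F=1/2$ we define

$$m^2=\frac{g^2T^2}{3}(N_c+T_FN_f),\qquad \Lambda=\alpha_3N_cT,\qquad \Gamma_0=\frac{g^4d_AT}{2^{10}\pi^5f_{\rm PQ}^2},\qquad L=\ln\frac Tm\,.\tag{2.1}$$

Here $m$ is the Debye mass and $\Lambda$ is the magnetic scale.

### 2.1 The rate in the literature

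The result of [4, 6] is

$$\Gamma^{\rm NLO}(k)=\Gamma^{\rm LO}(k)+\Gamma_0\,\frac{3\pi^2+10-4\ln2}{2}\,\Lambda m\,.\tag{2.2}$$

$\Gamma^{\rm LO}$ is the strict LO rate of [3, 4]. It equals $2\Gamma_0m^2L$ plus $g^6T^3/f_{\rm PQ}^2$ times a known function of $k/T$. We are after the terms of order $\Gamma_0\,g^4T^2$.

### 2.2 The Euclidean formulation

Let $\Pi(\omega)$ be the retarded correlator of $J$ at frequency $\omega$ and momentum $\omega\hat z$, so that $\Gamma(k)={\rm Im}\,\Pi(k)/k$. Causality makes $\Pi$ analytic in the upper half plane. At the Matsubara frequencies $M=2\pi Tn$, $n\ge1$, it is a Euclidean quantity [7, 11]:

$$\Pi(iM)=\int_0^{1/T}\! d\tau\int d^3x\;e^{iM\tau+Mz}\,\langle J(\tau,\mathbf x)J(0)\rangle\equiv-M\,\Gamma_0\,Q(M)\,.\tag{2.3}$$

It follows that

$$\Gamma(k)=\Gamma_0\,{\rm Re}\,Q(M=-ik)\,.\tag{2.4}$$

As usual in the imaginary-time formalism, we continue the weak-coupling expansion coefficient by coefficient. The coefficients are polynomially bounded, so Carlson's theorem makes the continuation unique.

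We now regard $z$ as Euclidean time. The theory is then zero-temperature QCD with one compact spatial direction, and $J$ creates states with momentum $M$ along the circle. If $\mathcal H$ is the Hamiltonian, the region $z>0$ of Eq. (2.3) gives $\langle J(\mathcal H-M)^{-1}J\rangle$.

Infrared logarithms come from states with $\mathcal H-M\ll T$. These contain two kinds of quanta:

- *Heavy partons*, with positive Matsubara momenta $M_j$ adding up to $M$. Their excitation energies are $(p_\perp^2+m^2_{\infty,j})/(2M_j)$, where $m_{\infty,j}$ is the asymptotic mass.
- *Static quanta* of electrostatic QCD (EQCD). This is a three-dimensional gauge field with coupling $g_E^2=g^2T$, together with an adjoint scalar $A_0$ of mass $m$.

All other states are hard. They only affect the coefficients of this effective theory, which contain no logarithms of $g$ when matched at the scale $T$.

The simplest state has one heavy gluon. At leading order in $1/M$ it propagates as an adjoint Wilson line $U$ of the null combination $A_z+iA_0$, with residual energy

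$$\delta=\frac{m^2}{4M}\,.\tag{2.5}$$

There is no other hard contribution of order $g^2T$, because the one-loop transverse self-energy on the light cone equals $m^2/2$ for all momenta [18]. The operator $J$ creates this gluon together with the static field $\mathcal E_i=F_{iz}+iD_iA_0$, $i=1,2$. With the normalization derived in App. B, the contribution to $Q$ is

$$Q_1=8\pi\int_0^\infty dz\,e^{-\delta z}\,w(z),\qquad w(z)=\frac1{d_A}\big\langle\mathcal E_i^a(z)\,U^{ab}(z,0)\,\mathcal E_i^b(0)\big\rangle\,.\tag{2.6}$$

Power divergences at small $z$ belong to the hard scale and are dropped. At tree level

$$w_0(z)=-\partial_z^2\frac1{4\pi z}+(m^2-\partial_z^2)\frac{e^{-mz}}{4\pi z}=-\frac{1+(1+mz)e^{-mz}}{2\pi z^3}\,.\tag{2.7}$$

For $1/T\ll z\ll1/m$ this contains the term $m^2/(4\pi z)$. Hence $Q_1\supset2m^2L$, which is the known LO logarithm.

### 2.3 Which terms carry two or more logarithms

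Each loop of the three-dimensional effective theory gives at most one logarithm, from a scale-invariant range of momenta. We therefore list the contributions to $Q$ of order $g^4T^2$ and count their loops.

**(i) One heavy gluon at leading order in $1/M$.** This is $Q_1$. It contains the terms $\Lambda^2$, $\Lambda\delta$ and $\delta^2$, with three, two and one loops. We treat it in Sec. 3.

**(ii) Corrections to (i) in $1/M$.** These come from recoil, spin couplings, subleading parts of $J$ and contact terms. Their tree-level coefficients are pure powers of $1/M$. The terms $m^4/M^2$ and $m^2\delta/M$ have one loop. The term $\Lambda m^2/M$ has two loops and may carry a double logarithm. Its coefficient is real, because $Q$ is real for real $M$. This double logarithm is thus imaginary at $M=-ik$ and drops out of Eq. (2.4).

**(iii) Two heavy partons.** Let $p$ be their relative transverse momentum and $E\sim p^2/M$ their energy. The pair alone gives $\int d^2p\,p^2/M^2\sim m^4/M^2$, with one loop. Adding a static quantum of momentum $q$ gives $g^2q^2\sim g^2m^2$, with two loops. We compute this term in Sec. 4.

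A further heavy parton costs a factor $g^2$. A further static quantum costs $\Lambda/q$ or $\Lambda/p$ and leads to order $g^5$, with one exception: iterating the potential $V$ of a colour-singlet pair costs only $V/E$. In momentum space $V\propto g_E^2[1/q^2-1/(q^2+m^2)]$ [5, 12], so $A_z$ and $A_0$ exchange cancel at short distances. Up to a logarithm of $p/m$, this gives $V/E\sim\Lambda Mm^2/p^4$. The ratio is of order one at $p\sim m$ and falls as a power above. The iteration therefore only fixes the lower end of the logarithmic range.

**(iv) Hard loops.** An $\mathcal O(g^2)$ correction to a coefficient already present multiplies the LO term and gives at most $g^2m^2L$. Hard loops can also generate two operators of lower dimension.

- A $p$-independent pair source of order $g^2T^2$. It has no orbital angular momentum, so it does not interfere with the tree-level source, which has two units. Its square gives the single logarithm $\int d^2p/p^2$, with potential corrections that converge as in (iii).
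- The contact operator $A_0^2$. Its expectation value is of order $m$, plus a term of order $\Lambda$ with a single logarithm [19].

All cubic and quadratic logarithms in the rate thus come from $Q_1$ and from a pair accompanied by one static quantum.

## 3 The magnetic logarithms

We need the part of $w(z)$ that behaves as $\Lambda^2/z$, up to logarithms. It can occur in two ranges of $z$.

### 3.1 Short distances

We first show that the range $1/T\ll z\ll1/m$ gives only one logarithm. A second one would require a term $\Lambda^2\ln(z)/z$, which must come from an ultraviolet divergence of $w$ or from a condensate.

There is no such divergence. EQCD is super-renormalizable, and its mass counterterm has no $g_E^4$ term [19]. The self-energy of the line can diverge only at one loop, where $A_z$ and $A_0$ cancel. No adjoint operator of lower dimension has the transverse spin of $\mathcal E_i$, so the end points do not mix.

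By dimensional analysis the only relevant condensate term is $g_E^2\langle A_0^2\rangle/z$. To find its coefficient we evaluate $w$ at $m=0$ in a constant background $A_0$. Consider a colour component on which $g_EA_0$ has eigenvalue $\mu$. The static fields acquire the mass $|\mu|$, and the line gives a factor $e^{-\mu z}$. Since the line is null, only the derivatives along it survive in $\langle\mathcal E_i\mathcal E_i\rangle$:

$$w\big|_\mu=-2\,\partial_z^2\,\frac{e^{-(\mu+|\mu|)z}}{4\pi z}=-\frac1{\pi z^3}+\mathcal O(\mu^3)\,.\tag{3.1}$$

There is no $\mu^2/z$ term, so the coefficient vanishes. The coefficient of $\Lambda^2/z$ is therefore a pure number, and this range contributes $\mathcal O(\Lambda^2L)$.

### 3.2 Long distances

For $z\gg1/m$ we can integrate out $A_0$. This leaves the field-strength correlator of pure three-dimensional Yang–Mills theory, with a shifted energy for the line. Its only divergence is the one-loop self-energy of the line, which exponentiates. The matching in App. A gives

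$$w(z)=-\frac{e^{-S(z)}}{2\pi z^3}\,F(\Lambda z),\qquad S(z)=\Lambda z\,[\ln(mz)+\gamma_E-1]\,,\tag{3.2}$$

up to corrections suppressed by $\Lambda/m\sim g$.

The function $F$ depends on $\Lambda z$ only, and has no linear term:

$$F(y)=1+c_2\,y^2+\mathcal O(y^3\ln y)\,.\tag{3.3}$$

Here $c_2$ is a perturbative number. Non-perturbative input first appears at order $y^3$, through the gluon condensate, which has dimension three.

Expanding $e^{-S}$ to second order gives $\int dz\,\ln^2(mz)/z$, which is the origin of the cubic logarithm. The exponential cuts this integral off. To locate the cutoff precisely we first set $\delta=0$ and $F=1$. The terms of zeroth and first order in $S$ are dominated by $z\sim1/m$ and belong to LO and NLO. The remainder is

$$Q_{\rm mag}=-4\int_{z_0}^\infty\frac{dz}{z^3}\,\big[e^{-S}-1+S\big]\,.\tag{3.4}$$

We choose $z_0=e^{1-\gamma_E}/m$. Another choice of order $1/m$ changes the result by $\mathcal O(\Lambda^2)$.

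Let us define $\lambda$ by

$$\lambda+\ln\lambda=\ln\frac m\Lambda+\frac12\,,\qquad\text{i.e.}\qquad\lambda=W\!\left(\frac{\sqrt e\,m}{\Lambda}\right),\tag{3.5}$$

with $W$ the Lambert function. With $u=\Lambda\lambda z$ and $u_*=e^{3/2-\gamma_E}$, the exponent becomes

$$S=u\left[1+\frac1\lambda\ln\frac u{u_*}\right],\tag{3.6}$$

and the lower limit becomes $u_0=u_*e^{-\lambda}$. We separate the $S^2$ term below $u_*$:

$$Q_{\rm mag}=-4\Lambda^2\lambda^2\left\{\int_{u_0}^{u_*}\frac{du}{2u}\Big[1+\frac1\lambda\ln\frac u{u_*}\Big]^2+R\right\}.\tag{3.7}$$

The integral equals $\lambda/6$. The rest, $R$, is dominated by $u\sim1$, where $S=u+\mathcal O(1/\lambda)$. Up to $\mathcal O(1/\lambda)$,

$$R=\int_0^\infty\frac{du}{u^3}\Big[e^{-u}-1+u-\frac{u^2}2\,\theta(u_*-u)\Big]=\frac12\Big(\frac32-\gamma_E-\ln u_*\Big)=0\,.\tag{3.8}$$

We conclude that

$$Q_{\rm mag}=-\frac23\,\Lambda^2\lambda^3+\mathcal O(\Lambda^2\lambda)\,.\tag{3.9}$$

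It remains to restore $\delta$ and $F$. The term linear in $\delta$ is $-2\Lambda\delta\lambda^2$ at leading logarithm. It is a real multiple of $1/M$ and drops out of the rate. Higher powers of $\delta$ give $\mathcal O(\delta^2\lambda)$, and the $c_2$ term gives $\mathcal O(\Lambda^2\lambda)$.

The integral is cut off at $z\sim1/(\Lambda\lambda)$, which is parametrically shorter than the magnetic length $1/\Lambda$. The condensate term in Eq. (3.3) thus contributes only $\Lambda^2/\lambda$, up to $\ln\lambda$.

## 4 The collinear logarithms

We turn to the term of order $g^2m^2$. Only the $A_0$ propagator depends on $m$ at this order, so we follow an $A_0$ quantum with transverse momentum $\mathbf q$ and energy $\omega_q=\sqrt{q^2+m^2}$. If it is present for a time $z$, its contribution is

$$Q_{A_0}=-8\pi\int\frac{d^2q}{(2\pi)^2}\int_0^\infty dz\;\frac{q^2e^{-\omega_qz}}{2\omega_q}\,K(z,q)\,.\tag{4.1}$$

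The factor $K$ describes the heavy partons, and $K=1$ reproduces the $A_0$ part of Eq. (2.7).

At order $g^2$ the $A_0$ quantum can be accompanied by a colour-octet pair with momenta $xM$ and $\bar xM$, where $\bar x=1-x$. The energy of the pair is $E=p^2/(2Mx\bar x)$. It can be reached in two ways:

- $J$ creates a singlet gluon pair, which then emits the $A_0$ quantum. We call this amplitude $A_1$.
- $J$ creates the $A_0$ quantum and one heavy gluon, which then splits. We call this amplitude $A_2$.

The overlap with the pair eigenstate is $A_1+A_2$. By unitarity, the weight of the one-gluon eigenstate is reduced by $2{\rm Re}A_1A_2^*+|A_2|^2$. Normalizing the sum over pairs to the one-gluon weight, we have

$$K=1+\sum_{\rm pairs}\Big[|A_1|^2e^{-zE}+\big(2{\rm Re}A_1A_2^*+|A_2|^2\big)\big(e^{-zE}-1\big)\Big]\,.\tag{4.2}$$

We have omitted the energy shift $zE|A_2|^2$, a power divergence that is absorbed in $\delta$.

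The amplitudes are computed in App. B. For $p\gg q$ all three structures are proportional to $(\alpha_3/2\pi)\,dE/E$, with coefficients

$$|A_1|^2\to s_1\,,\qquad 2{\rm Re}A_1A_2^*\to-s_1\,,\qquad|A_2|^2\to s_2\,,\tag{4.3}$$

where

$$s_1=\frac1n\sum_{\rm B}\frac{N_c}{x\bar x}\,,\qquad s_2=\frac1n\sum_{\rm B}N_c\frac{1+x^4+\bar x^4}{2x\bar x}+\frac1n\sum_{\rm F}T_FN_f\,(x^2+\bar x^2)\,.\tag{4.4}$$

Here $x=j/n$. The bosonic sum runs over $j=1,\dots,n-1$ and the fermionic one over $j=\frac12,\dots,n-\frac12$.

For $p\lesssim q$ the amplitude $A_1$ is bounded and gives no logarithm. The first term of Eq. (4.2) is therefore logarithmic for $q^2/T\ll E\ll1/z$, and the second for $1/z\ll E\ll T$. This gives

$$K=1+\frac{\alpha_3}{2\pi}\Big[s_1\ln\frac T{zq^2}+(s_1-s_2)\ln(zT)+\mathcal O(1)\Big]\,.\tag{4.5}$$

A further logarithm arises from the $q$ integral in the range $m\ll q\ll T$. It comes from the term linear in $m^2$ in Eq. (4.1),

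$$Q_{A_0}\supset m^2\int_m^T\frac{dq}q\int_0^\infty d(qz)\,(1+qz)\,e^{-qz}\,K(z,q)\,.\tag{4.6}$$

The inner weight integrates to 2 and sets $z\sim1/q$. Both logarithms in Eq. (4.5) then become $\ln(T/q)$, and we obtain

$$Q_{\rm pair}=\frac{\alpha_3}{2\pi}\,(2s_1-s_2)\,m^2L^2+\mathcal O(g^2m^2L)\,.\tag{4.7}$$

Rescaling any of the limits above by a factor of order one affects only the remainder.

The sums are elementary. We use $1+x^4+\bar x^4=2(1-x\bar x)^2$, $x^2+\bar x^2=1-2x\bar x$ and

$$\frac1n\sum_{\rm B}\frac1{x\bar x}=2[\psi(n)+\gamma_E],\qquad\frac1n\sum_{\rm B}x\bar x=\frac16-\frac1{6n^2},\qquad\frac1n\sum_{\rm F}x\bar x=\frac16+\frac1{12n^2},\tag{4.8}$$

where $\psi$ is the digamma function. The result is

$$b(n)\equiv2s_1-s_2=2N_c[\psi(n)+\gamma_E]+\frac{11N_c-4T_FN_f}6-\frac{2N_c}n+\frac{N_c+T_FN_f}{6n^2}\,.\tag{4.9}$$

## 5 Results for the production rate

Adding Eqs. (3.9) and (4.7), the NNLO part of the Euclidean correlator is

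$$Q^{\rm NNLO}(M)=-\frac23\Lambda^2\lambda^3+\frac{\alpha_3}{2\pi}\,b(n)\,m^2L^2+\frac CM+\mathcal O(g^4T^2L)\,.\tag{5.1}$$

The constant $C$ is real and independent of $n$. It cancels in the differences $\Pi(iM)-\Pi(iM')$ between non-zero Matsubara frequencies. Such differences can be measured with the lattice method of [7], and for them Eq. (5.1) needs no analytic continuation.

For the rate we set $n=-i\kappa$, with $\kappa=k/(2\pi T)$, and take the real part. The terms in $1/M$ and $1/n$ drop out, and ${\rm Re}\,\psi(-i\kappa)={\rm Re}\,\psi(1+i\kappa)$. We arrive at our main result,

$$\boxed{\;\Gamma(k)=\Gamma^{\rm NLO}(k)+\Gamma_0\left[-\frac23\,\Lambda^2\,W^3\!\Big(\frac{\sqrt e\,m}\Lambda\Big)+\frac{\alpha_3}{2\pi}\,B(\kappa)\,m^2\ln^2\frac Tm+\mathcal O\Big(g^4T^2\ln\frac1g\Big)\right]}\tag{5.2}$$

with

$$B(\kappa)=2N_c\big[{\rm Re}\,\psi(1+i\kappa)+\gamma_E\big]+\frac{11N_c-4T_FN_f}6-\frac{N_c+T_FN_f}{6\kappa^2}\,.\tag{5.3}$$

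The Lambert function includes all the accompanying powers of $\ln\ln(1/g)$ that are larger than the stated remainder. Keeping only its leading logarithm gives Eq. (1.2).

The magnetic term is negative, independent of $k$ and absent in an abelian theory. In real time it describes an axion converting into a hard gluon in a quasi-static chromomagnetic field, with the gluon damped by other magnetic fields. It is of the same order, $g^8N_c^2$, as the divergence found in App. B of [4], but it is finite and gauge invariant.

The collinear term depends on $k$. The correction to the LO rate is therefore no longer a constant fixed by the soft part of $\hat q$, as it is at NLO. For large $\kappa$ the first term of $B$ tends to $2N_c\ln(k/\omega_T)$, with $\omega_T=2\pi Te^{-\gamma_E}$. This is the scale that cuts off the radiative logarithms of $\hat q$ in [17].

To indicate the size of the new terms, we evaluate them at the two couplings quoted in [4], which correspond to $T=10$ TeV and $T=300$ MeV. We take $N_c=3$ and write the collinear logarithm as $\ln(2\pi T/m)$. The last four columns are in units of $\Gamma_0T^2$.

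| $\alpha_3$ | $N_f$ | $\lambda$ | NLO term | magnetic | collinear, $k=\pi T$ | collinear, $k=2\pi T$ |
|---|---|---|---|---|---|---|
| 0.06 | 6 | 1.82 | 4.07 | −0.13 | 0.04 | 0.25 |
| 0.31 | 3 | 1.24 | 41.4 | −1.10 | 0.79 | 2.05 |

The new terms are a few percent of the NLO correction and partly cancel each other. However, the logarithms are not large at these couplings, and the uncomputed NNLO terms may well be bigger. The table should not be read as an error estimate.

## 6 Conclusions

We have extended the hard thermal axion rate beyond NLO. In Sec. 2 we used the Euclidean light-cone correlator to show that only two contributions at relative order $g^2$ carry more than one logarithm. We evaluated them in Secs. 3 and 4. Eq. (5.2) contains all cubic and quadratic logarithms at this order.

We also found that damping keeps the magnetic contribution at distances shorter than the magnetic length. The NNLO rate is thus accessible to perturbation theory up to terms suppressed by $1/\ln(1/g)$.

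Our result is not the complete NNLO correction. The single logarithm requires the short-distance three-loop coefficient of $w$, the $1/M$ corrections and several hard matching coefficients. Eq. (5.2) does not apply for $k\lesssim m$, where one should turn to [6]. We have not re-evaluated $\Delta N_{\rm eff}$.

## A The field-strength correlator at long distances

Let $w_{\rm YM}$ be the correlator of Eq. (2.6) without $A_0$. Its first correction is known in $4+2\epsilon$ dimensions [20]. Undoing the Laplace transform in Eqs. (12)–(18) of [14], without quarks, gives

$$\frac{w_{\rm YM}}{w^{(0)}_{\rm YM}}=1-g_E^2N_c\,z^{-2\epsilon}\,\frac{\Gamma(1+\epsilon)}{16\pi^{2+\epsilon}(1+\epsilon)^2}\,\big[h_0-(1+2\epsilon)h_1\big]\,,\tag{A.1}$$

where

$$h_0=\frac{2\epsilon^3+6\epsilon^2+8\epsilon+3}{\epsilon(2\epsilon^2+5\epsilon+3)}-\frac{2\epsilon\,G}{2\epsilon+3}\,,\qquad h_1=\frac{6\epsilon^3+17\epsilon^2+18\epsilon+6}{\epsilon^2(2\epsilon^2+5\epsilon+3)}+\frac{2(\epsilon^2+\epsilon+1)\,G}{\epsilon(2\epsilon+3)}\,,\tag{A.2}$$

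and $G=\Gamma(-2\epsilon-2)\,\Gamma(-2\epsilon-1)/\Gamma(-4\epsilon-3)$.

We go to $3-2\eta$ dimensions by setting $\epsilon=-\frac12-\eta$. Then $G=1/\eta-2+\mathcal O(\eta)$, so that $h_0=1/(2\eta)+\mathcal O(\eta)$ and $-(1+2\epsilon)h_1=-3+\mathcal O(\eta)$. Eq. (A.1) becomes

$$\frac{w_{\rm YM}}{w^{(0)}_{\rm YM}}=1-\Lambda z\Big[\frac1{2\eta}+\frac{\gamma_E+\ln4\pi}2+\ln z-1\Big]\,.\tag{A.3}$$

At this order, the only effect of $A_0$ that grows with $z$ is its emission and absorption by the line. This shifts the energy of the line by

$$\delta_0=-\frac{g_E^2N_c}2\int\frac{d^{2-2\eta}q}{(2\pi)^{2-2\eta}}\frac1{q^2+m^2}=-\Lambda\Big[\frac1{2\eta}+\frac{\ln4\pi-\gamma_E}2-\ln m\Big]\,.\tag{A.4}$$

All other $A_0$ diagrams are localized within a distance $1/m$. They change the normalization by $\mathcal O(\Lambda/m)$.

On multiplying Eq. (A.3) by $e^{-\delta_0z}$ the poles cancel, and the first-order term is $-S(z)$ as given in Eq. (3.2). No other divergences occur, so the remaining factor depends on $\Lambda z$ alone and starts at second order. This establishes Eqs. (3.2) and (3.3).

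## B Amplitudes

If one of two outgoing gluons has definite helicity, the matrix element of $\frac14G\tilde G$ is $\pm i\,\delta^{ab}\mathcal A$, with

$$\mathcal A=(P_1\!\cdot\!P_2)(\varepsilon_1\!\cdot\!\varepsilon_2)-(P_1\!\cdot\!\varepsilon_2)(P_2\!\cdot\!\varepsilon_1)\,.\tag{B.1}$$

The phase is common to all amplitudes that interfere below. We write $\mathbf e$ for the transverse polarization of an outgoing heavy gluon, with $\mathbf e\cdot\mathbf e=0$ and $\mathbf e\cdot\mathbf e^*=1$.

**One heavy gluon.** For $P_1$ of order $M$ and $P_2$ static, Eq. (B.1) is proportional to $M\,\mathbf e\cdot\boldsymbol{\mathcal E}$. For an $A_0$ quantum with momentum $-\mathbf q$ and $P_1\cdot\varepsilon_2=M$, it equals

$$\mathcal A_h=-M\,\mathbf q\cdot\mathbf e\,.\tag{B.2}$$

The one-gluon weight is $\sum|\mathcal A_h|^2/(2M)=d_AMq^2/2$, and the measure of the static quantum is $T\,d^2q/[(2\pi)^2\,2\omega_q]$. Since $\Gamma_0=Td_A\,[\alpha_3/(2\pi f_{\rm PQ})]^2/(16\pi)$, this gives Eq. (4.1) with $K=1$ and fixes the normalization of Eq. (2.6).

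**The singlet pair.** In light-cone gauge

$$P_1\!\cdot\!P_2=\frac{p^2}{2x\bar x},\qquad P_1\!\cdot\!\varepsilon_2=-\frac{\mathbf p\cdot\mathbf e_2}{\bar x},\qquad P_2\!\cdot\!\varepsilon_1=\frac{\mathbf p\cdot\mathbf e_1}x\,.\tag{B.3}$$

Thus $\mathcal A$ vanishes for opposite helicities and equals $(\mathbf p\cdot\mathbf e)^2/(x\bar x)$ for equal ones. Integrating over the lifetime of the pair gives the wave function

$$\chi(\mathbf p)=\frac{\mathcal A}E=M\,\frac{\mathbf p\cdot\mathbf e}{\mathbf p\cdot\mathbf e^*}\,.\tag{B.4}$$

The two gluons carry opposite colour charges. Eikonal emission of the $A_0$ quantum, with colour $c$, gives

$$A_1=gT^c_{ab}\big[\chi(\mathbf p+x\mathbf q)-\chi(\mathbf p-\bar x\mathbf q)\big]\;\xrightarrow{\,p\gg q\,}\;gT^c_{ab}M\left[\frac{\mathbf q\cdot\mathbf e}{\mathbf p\cdot\mathbf e^*}-\frac{(\mathbf p\cdot\mathbf e)(\mathbf q\cdot\mathbf e^*)}{(\mathbf p\cdot\mathbf e^*)^2}\right].\tag{B.5}$$

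**Splitting.** The vertex for a gluon to split into two of the same helicity as itself is $2gT^c_{ab}\,\mathbf p\cdot\mathbf e/(x\bar x)$. Its sign is fixed by the eikonal limit $2gT^b_{ac}\,P_1\cdot\varepsilon_2$ at $\bar x\to0$. Multiplying by $\mathcal A_h/(2ME)$ gives

$$A_2=-gT^c_{ab}M\,\frac{\mathbf q\cdot\mathbf e}{\mathbf p\cdot\mathbf e^*}\,,\tag{B.6}$$

which cancels the first term of Eq. (B.5). Splitting into opposite helicities has relative modulus $x^2$ or $\bar x^2$. Splitting into two reversed helicities vanishes.

**Phase space.** After the colour sum, each term in Eqs. (B.5) and (B.6) has squared modulus $g^2N_cd_AM^2q^2/p^2$. Terms with different azimuthal dependence do not interfere. The measure for a gluon pair is $\frac12T\sum_{\rm B}\int d^2p/[(2\pi)^2\,4M^2x\bar x]$. Dividing by the one-gluon weight, each term contributes

$$\frac{\alpha_3}{2\pi}\,\frac1n\sum_{\rm B}\frac{N_c}{4x\bar x}\int\frac{dE}E\,.\tag{B.7}$$

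Summed over helicities, the number of such terms is $4$ in $|A_1|^2$, $-4$ in $2{\rm Re}A_1A_2^*$ and $2(1+x^4+\bar x^4)$ in $|A_2|^2$. Quark pairs enter only $|A_2|^2$, through the standard splitting function $T_F(x^2+\bar x^2)$ per flavour. This gives Eqs. (4.3) and (4.4).

## C Cross-checks

**The $2\leftrightarrow2$ matrix elements.** The sum $A_1+A_2$ is a physical amplitude for an axion and a soft gluon to produce a pair. By Eq. (4.3), its square is proportional to the summand of $s_2$. For $t=-xs$ and $u=-\bar xs$, the matrix elements of [3, 4] are proportional to

$$\frac{su}t+\frac{st}u+\frac{tu}s=s\,\frac{1+x^4+\bar x^4}{2x\bar x}\,,\qquad\frac{t^2+u^2}s=s\,(x^2+\bar x^2)\,,\tag{C.1}$$

in agreement. This tests the sign and normalization of $A_1$ relative to $A_2$.

**The continuation.** In real time the sum in $s_1$ is replaced by an integral over the momentum $\ell$ of a collinear gluon, weighted with Bose factors. Using the pole expansion of $n_{\rm B}$ and taking finite parts at $\ell=0$ and $\ell=k$, one finds

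$$\int_{-\infty}^\infty d\ell\,\Big[\frac1\ell+\frac1{k-\ell}\Big]\big[1+n_{\rm B}(\ell)+n_{\rm B}(k-\ell)\big]=2\sum_{j\ge1}\Big[\frac1j-\frac j{j^2+\kappa^2}\Big]\,.\tag{C.2}$$

The right-hand side equals $2[{\rm Re}\,\psi(1+i\kappa)+\gamma_E]$, as in Eq. (5.3).

**Hard Thermal Loops.** Near the light cone the inverse transverse propagator is $P^2\{1+\frac{m^2}{4k^2}\ln[2k/(p^0-p)]\}-m^2/2$, to logarithmic accuracy. With $p^0-p\sim1/z$, this gives the wave-function factor $1-\frac{m^2}{4k^2}\ln(kz)$. The $1/\kappa^2$ term of $s_2$ in Eq. (4.5) gives the same logarithm, because $\frac{\alpha_3}{2\pi}\frac{N_c+T_FN_f}{6\kappa^2}=\frac{m^2}{4k^2}$.

**The static potential.** In three dimensions, the ultrasoft energy of a static quark pair at distance $r$ is $C_F\alpha r^2/4$ times the integral in Eq. (2.6), evaluated in pure Yang–Mills theory with $\alpha=g_E^2/4\pi$. The octet-singlet splitting $\Delta V$ plays the role of $\delta_0$, with $m$ replaced by $2e^{-\gamma_E}/r$. Eq. (53) of [14] contains

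$$C_F\alpha r^2\Lambda^2\Big[\frac16\ln^3(r\Delta V)+\frac{2\gamma_E-1-2\ln2}4\ln^2(r\Delta V)\Big]\,.\tag{C.3}$$

Up to single logarithms this equals $-\frac16C_F\alpha r^2\Lambda^2\,[\ln(m/\Delta V)+\frac12]^3$. Setting $\Delta V=\Lambda\lambda$ reproduces both the coefficient in Eq. (3.9) and the constant in Eq. (3.5).
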